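\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\n}{\noindent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\rule{3mm}{3mm}}
\newenvironment{proof}{\n{\bf Proof}.}{\bx\medskip}

\title{Every large graph of order $N$ with $\chi\ge N-2\sqrt N+12$ satisfies $\chi_{DP}=\chi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bernshteyn, Kostochka and Zhu proved in 2017 that the DP-coloring analogue of Ohba's conjecture has threshold $N-\Theta(\sqrt N)$. In this paper, we determine the threshold up to an additive constant. For large $N$, every graph of order $N$ with $\chi\ge N-2\sqrt N+12$ satisfies $\chi_{DP}=\chi$, and $12$ cannot be replaced by $1$. We also show that the least order of a clique whose join with every $n$-vertex graph satisfies $\chi_{DP}=\chi$ is $n^2/4+O(n)$, which improves the bound $n^2-(n+3)/2$ of Zhang and Dong.
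\end{abstract}

\section{Introduction}

A basic question about any strengthening of graph coloring is when it needs no additional colors. We write $\chi(G)$ for the chromatic number of a graph $G$ and $\chi_l(G)$ for its choice number, which was introduced by Vizing \cite{V76} and by Erd\H{o}s, Rubin and Taylor \cite{ERT79}. Ohba \cite{O02} conjectured that the two agree once $\chi(G)$ is about half the order of $G$. This was confirmed by Noel, Reed and Wu.

\begin{thm}[\cite{NRW15}]\label{nrw}
If a graph $H$ of order $N$ has $\chi(H)\ge (N-1)/2$, then $\chi_l(H)=\chi(H)$.
\end{thm}

Dvo\v{r}\'ak and Postle \cite{DP18} generalized list coloring to correspondence coloring, now also called DP-coloring. A {\em $k$-correspondence assignment} $C$ for $G$ gives each vertex $v$ a list $L(v)$ of $k$ colors and each edge $uv$ a matching between $L(u)$ and $L(v)$. A {\em $C$-coloring} picks a color from each list so that no edge has matched colors at its two ends. The {\em DP-chromatic number} $\chi_{DP}(G)$ is the least $k$ for which every $k$-correspondence assignment $C$ admits a $C$-coloring. Always $\chi(G)\le\chi_l(G)\le\chi_{DP}(G)$.

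Bernshteyn, Kostochka and Zhu \cite{BKZ17} looked for the DP-coloring version of Theorem~\ref{nrw}. Let $\rho(N)$ be the least integer such that every graph $H$ of order $N$ with $\chi(H)\ge\rho(N)$ satisfies $\chi_{DP}(H)=\chi(H)$. Let $G\vee K_t$ be the join of $G$ with a clique of order $t$, and let $Z_{DP}(G)$ be the least $t\ge0$ with $\chi_{DP}(G\vee K_t)=\chi(G\vee K_t)$. Finally, let $Z_{DP}(n)$ be the maximum of $Z_{DP}(G)$ over graphs of order $n$.

\begin{thm}[\cite{BKZ17}]\label{bkz}
Every graph $G$ with $m$ edges has $Z_{DP}(G)\le 3m$. Moreover, $n^2/4-O(n)\le Z_{DP}(n)\le 3n^2/2$ and $\rho(N)=N-\Theta(\sqrt N)$.
\end{thm}

Zhang and Dong \cite{ZD23} lowered the coefficient of $m$ from $3$ to a value between $2$ and $2.4$ that depends on $\chi(G)$, and proved $Z_{DP}(n)\le n^2-(n+3)/2$. To our knowledge these are the best upper bounds so far. They leave the leading constants of $Z_{DP}(n)$ and $N-\rho(N)$ open. We find both constants, and we locate $\rho(N)$ up to a bounded error.

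\begin{thm}\label{main1}
If $N$ is sufficiently large, then every graph $H$ of order $N$ with $\chi(H)\ge N-2\sqrt N+12$ satisfies $\chi_{DP}(H)=\chi(H)$. For every $N\ge4$, some graph $H$ of order $N$ satisfies $\chi_{DP}(H)>\chi(H)=N-\lceil2\sqrt N\rceil+2$. Hence $\rho(N)=N-2\sqrt N+O(1)$.
\end{thm}

\begin{thm}\label{main2}
Each of the following holds:
\begin{enumerate}[(a)]
\item $\lfloor n^2/4\rfloor-n+1\le Z_{DP}(n)\le\lfloor n^2/4\rfloor+4n$ for all sufficiently large $n$;
\item if $G$ has $n$ vertices and $m$ edges, then $Z_{DP}(G)\le m+28n$, and if $G$ is also connected and bipartite, then $Z_{DP}(G)\ge m-n+1$.
\end{enumerate}
\end{thm}

The new content lies in the upper bounds on $\rho$ and $Z_{DP}$. The lower bounds come from examples of the kind used in \cite{BKZ17}. We do not determine the exact values of $\rho(N)$ or $Z_{DP}(n)$.

One step of our proof resembles the device with which Liu and Li \cite{LL19}, following \cite{DP18}, proved that planar graphs without adjacent cycles of length at most $8$ are $3$-choosable. One renames colors so that certain matchings become identities, and then identifies vertices. In this language, we identify each color class of $G$ and give that class a color vacated by a vertex of $K_t$. In \cite{DP18,LL19} the assignment is assumed to be consistent on triangles, whereas here it is arbitrary. We show that inconsistent triangles mostly pay for themselves: the more likely a vertex is to be left out of the identification, the more spare colors it has.

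We close this section with some notation. All graphs are finite and simple, and $[r]=\{1,\ldots,r\}$. An edge is {\em full} if its matching is perfect, and {\em straight} if matched colors have the same name. For a full edge $vw$ and $c\in L(v)$, we write $C_{vw}(c)$ for the color of $L(w)$ matched with $c$, and say that $c$ {\em forbids} this color at $w$. A triangle $uvw$ with full edges is {\em consistent} if $C_{wu}\circ C_{vw}\circ C_{uv}$ is the identity.

\section{Lemmas}\label{prelim}

Theorems~\ref{main1} and~\ref{main2}(a) will be derived from the following statement.

\begin{thm}\label{main3}
There is an integer $N_0$ with the following property. If $H$ has order $N\ge N_0$, $\chi(H)=N-s$ and $N\ge s^2/4+6s$, then $\chi_{DP}(H)=\chi(H)$.
\end{thm}

This in turn rests on a criterion that applies to all joins. Let $V_1,\ldots,V_r$ be a partition of $V(G)$ into independent sets. For $u\in V(G)$, let $d(u)$ be the degree of $u$ in $G$ and let $d_j(u)$ be the number of its neighbors in $V_j$. Let $e_j$ be the number of edges between $V_j$ and $V_1\cup\cdots\cup V_{j-1}$. Given an integer $t$, put
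\[
t_j=t-e_j-(j-1)\qquad(j\in[r]).
\]

\begin{thm}\label{main4}
Suppose that $t_j>0$ for all $j\in[r]$. For $i\in[r]$ and $u\in V_i$, let
\[
\varepsilon(u)=\frac{2}{t_i}\Bigl(1+\sum_{j\ne i}\frac{d_j(u)(r+d(u))+d(u)+1}{t_j}\Bigr),
\]
and let $\varepsilon=\sum_{u\in V(G)}\varepsilon(u)$. If $\varepsilon<1$, then $\chi_{DP}(G\vee K_t)\le t+r$.
\end{thm}

We prove Theorem~\ref{main4} in Section~\ref{results} with the help of two known lemmas. The first is the forest case of the renaming lemma of \cite{DP18}, which is also the basis of the identifications in \cite{LL19}.

\begin{lemma}[\cite{DP18}]\label{straight}
Given a $k$-correspondence assignment for a graph and a forest in that graph, the colors of each list can be renamed so that all edges of the forest are straight.
\end{lemma}

The second is a special case of the fractional packing bound of Cambie, Cames van Batenburg, Davies and Kang \cite{CCDK24}. We include its short proof.

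\begin{lemma}[\cite{CCDK24}]\label{uniform}
Let each vertex of $K_r$ have a list of at least $r$ colors, and let $C$ assign to each edge a matching between the lists of its ends. Then there is a random $C$-coloring in which the color of each vertex is uniformly distributed on its list.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=1$ being clear. By passing to a uniformly random $r$-subset of each list, we may assume that all lists have size $r$. Enlarge the matchings so that all edges are full. Color one vertex uniformly at random, delete the forbidden color from each other list, and apply induction. A given color of another vertex survives with probability $(r-1)/r$, and is then chosen with probability $1/(r-1)$.
\end{proof}

The next lemma supplies all our lower bounds; compare \cite{BKZ17}.

\begin{lemma}\label{lower}
Let $G$ be a connected bipartite graph with $n$ vertices and $m$ edges. If $0\le t\le m-n$, then $\chi_{DP}(G\vee K_t)>t+2=\chi(G\vee K_t)$.
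\end{lemma}
\begin{proof}
Let $X,Y$ be the sides of $G$, let $T$ be a spanning tree of $G$, and give every vertex the list $\mathbb{Z}_{t+2}$. Make the edges of $T$, and all edges with an end in $K_t$, full and straight. There remain $m-n+1\ge t+1$ edges. Label them by nonzero elements of $\mathbb{Z}_{t+2}$ so that each such element is used. For an edge $xy$ with $x\in X$, $y\in Y$ and label $g$, let $C_{xy}(c)=c+g$.

In a $C$-coloring, $K_t$ uses $t$ different colors, which leaves two colors for $G$. The tree $T$ forces all of $X$ to receive one of them, say $c$, and all of $Y$ to receive the other, say $c'$. An edge with label $c'-c$ then has matched colors at its ends, a contradiction.
\end{proof}

\n{\bf Proof of Theorem~\ref{main3}}.
Suppose otherwise. Then there is a sequence of counterexamples $H$ with $N\to\infty$, and all asymptotic notation below refers to this sequence. Take a proper $\chi(H)$-coloring of $H$ and join every two vertices of different colors. This preserves $\chi$ and does not decrease $\chi_{DP}$. So we may assume that $H=G\vee K_t$, where $G$ is complete multipartite with parts $V_1,\ldots,V_r$ of sizes $n_1\ge\cdots\ge n_r\ge2$, and $\chi(H)=t+r$. If $r\le1$, then coloring greedily, starting with $K_t$, gives $\chi_{DP}(H)\le t+r$. Thus $r\ge2$.

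Let $n=n_1+\cdots+n_r$ and $a_j=n_j-1$. Then
\[
a_1+\cdots+a_r=s,\qquad r\le s\le2\sqrt N,\qquad n=s+r\le2s,\qquad t_1=N-n.
\]
Fix $j\ge2$ and let $a=a_1+\cdots+a_{j-1}$. Since $(j-1)a_j\le a\le s-a_j$, we have $e_j=(a_j+1)(a+j-1)\le a_j(s-a_j)+3s$. Hence
\begin{equation}\label{tj}
t_j\ge N-a_j(s-a_j)-6s\ge(\sqrt N-a_j)^2-12\sqrt N\qquad(j\ge2).
\end{equation}
A vertex $u\in V_i$ has $d(u)=n-n_i$, and $d_j(u)=n_j$ for $j\ne i$. So, whenever all $t_j$ are positive,
\begin{equation}\label{eps}
\varepsilon\le\sum_i\frac{2n_i}{t_i}+\sum_{i\ne j}\frac{w_{ij}}{t_it_j},
\quad\mbox{where } w_{ij}=2n_i\bigl(n_j(r+n-n_i)+n\bigr)
\end{equation}
and the second sum is over ordered pairs. Note that $w_{ij}\le6n\,n_in_j$, so $\sum_{i\ne j}w_{ij}=O(N^{3/2})$. As $a_2\le s/2\le\sqrt N$, we may pass to a subsequence along which $a_2/\sqrt N$ tends to some $\alpha\in[0,1]$.

Assume first that $\alpha<1$. By (\ref{tj}), $\min_jt_j=\Omega(N)$. Then (\ref{eps}) gives $\varepsilon=O(N^{-1/2})$.

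Now let $\alpha=1$. Since $a_1\ge a_2$ and $s\le2\sqrt N$, both $n_1$ and $n_2$ equal $(1+o(1))\sqrt N$, and $s=(2+o(1))\sqrt N$. It also follows that $r$ and $n_3+\cdots+n_r$ are $o(\sqrt N)$. By (\ref{tj}), $t_j=(1+o(1))N$ uniformly for $j\ne2$. Since $n_1+n_2\le s+2$,
\[
t_2=N-n-n_1n_2-1\ge\frac{s^2}4+6s-(s+r)-\frac{(s+2)^2}4-1=4s-r-2,
\]
so $t_2\ge(8-o(1))\sqrt N$. We estimate the terms of (\ref{eps}). Those not involving the index $2$ add up to $O(N^{-1/2})$. The term $2n_2/t_2$ is at most $\frac14+o(1)$. Each of $w_{12}$ and $w_{21}$ is $(2+o(1))N^{3/2}$, so each of the two corresponding terms is at most $\frac14+o(1)$. Finally,
\[
\sum_{j\ge3}(w_{2j}+w_{j2})\le12n\,n_2(n_3+\cdots+n_r)=o(N^{3/2}),
\]
so the remaining terms add up to $o(1)$. Thus $\varepsilon\le\frac34+o(1)$.

In both cases, all $t_j$ are positive and $\varepsilon<1$ when $N$ is large. By Theorem~\ref{main4}, $\chi_{DP}(H)\le t+r=\chi(H)$, a contradiction.
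\bx

\medskip

\n{\bf Proof of Theorem~\ref{main1}}.
Let $s=N-\chi(H)$. If $s\le2\sqrt N-12$, then $N\ge(s/2+6)^2\ge s^2/4+6s$, and Theorem~\ref{main3} applies.

For the second statement, let $p=\lceil2\sqrt N\rceil$, so that $p\le N$. The graph $G=K_{\lfloor p/2\rfloor,\lceil p/2\rceil}$ has $p$ vertices and $\lfloor p^2/4\rfloor\ge N$ edges. By Lemma~\ref{lower}, $H=G\vee K_{N-p}$ satisfies $\chi_{DP}(H)>\chi(H)=N-p+2$.
\bx

\medskip

\n{\bf Proof of Theorem~\ref{main2}}.
Both lower bounds follow from Lemma~\ref{lower}; in (a) we apply it to $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$.

(a) Let $G$ have order $n$. If $G$ has no edges, then $Z_{DP}(G)=0$. Otherwise, let $t=\lfloor n^2/4\rfloor+4n$, $H=G\vee K_t$ and $N=n+t$. Then $s=N-\chi(H)=n-\chi(G)\le n-2$, so $s^2/4+6s\le n^2/4+5n-11\le N$. Theorem~\ref{main3} applies when $n$ is large.

(b) Let $V_1,\ldots,V_r$ be the classes of a proper $\chi(G)$-coloring of $G$, and let $t=m+28n$. Then $t_j\ge m-e_j+27n\ge27n$. For $i\ne j$, one of $e_i,e_j$ is at most $m/2$, so $t_it_j\ge27n(m/2+27n)$. Using $r\le n$ and $r+d(u)\le2n$, we obtain
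\[
\varepsilon\le\frac{2n}{27n}+\frac{2\bigl(2m\cdot2n+n(2m+n)\bigr)}{27n(m/2+27n)}\le\frac2{27}+\frac{24}{27}<1.
\]
By Theorem~\ref{main4}, $\chi_{DP}(G\vee K_t)=t+r=\chi(G\vee K_t)$.
\bx

\section{Proof of Theorem~\ref{main4}}\label{results}

Throughout this section, $K$ is the vertex set of $K_t$ and $C$ is a $(t+r)$-correspondence assignment for $G\vee K_t$. Enlarging matchings only makes coloring harder, so we assume that every edge is full. The clique $K$ has $C$-colorings, since it can be colored greedily.

Let $\psi$ be a $C$-coloring of $K$. For $u\in V(G)$ and $y\in K$, let $\psi_u(y)=C_{yu}(\psi(y))$ be the color that $y$ forbids at $u$. Put
\[
F(u)=L(u)\setminus\psi_u(K)\qquad\mbox{and}\qquad\sigma(u)=t-|\psi_u(K)|.
\]
We call $y$ {\em shared} for $u$ if $\psi_u(y)=\psi_u(y')$ for some $y'\in K\setminus\{y\}$, and {\em private} for $u$ otherwise. In the former case the triangle $uyy'$ is inconsistent, because $\psi(y)$ and $\psi(y')$ are not matched. So $\sigma(u)$ measures the inconsistency that $\psi$ exposes at $u$. For $y\in K$, let $A(y)$ be the set of colors $\beta\in L(y)\setminus\{\psi(y)\}$ such that recoloring $y$ with $\beta$ gives another $C$-coloring of $K$. All these notions depend on $\psi$.

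\begin{lemma}\label{basic}
For $u\in V(G)$ and $y\in K$, each of the following holds:
\begin{enumerate}[(a)]
\item $|F(u)|=r+\sigma(u)$;
\item at most $2\sigma(u)$ vertices of $K$ are shared for $u$;
\item for $X\subseteq L(u)$, at most $|X|$ vertices $x\in K$ are private for $u$ and have $\psi_u(x)\in X$;
\item $|A(y)|\ge r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This follows from $|L(u)|=t+r$.

(b) A color of $u$ that is forbidden by exactly $p\ge2$ vertices of $K$ contributes $p-1$ to $\sigma(u)$ and accounts for $p\le2(p-1)$ shared vertices.

(c) Distinct private vertices forbid distinct colors.

(d) The other vertices of $K$ forbid at most $t-1$ of the $t+r$ colors of $y$, and only one further color, $\psi(y)$, is left out of $A(y)$.
\end{proof}

We call $u\in V(G)$ {\em rich} if $\sigma(u)>d(u)$. Let $q(u,y)$ be the proportion of colors $\beta\in A(y)$ with $C_{yu}(\beta)\notin F(u)$. Define $Q(u)=0$ if $u$ is rich, and $Q(u)=\sum_{y\in K}q(u,y)$ otherwise. The next lemma uses the standard device of resampling one color of a uniformly random coloring.

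\begin{lemma}\label{switch}
If $\psi$ is a uniformly random $C$-coloring of $K$, then $\E\,Q(u)\le2(d(u)+1)$ for every $u\in V(G)$.
\end{lemma}
\begin{proof}
Fix $y\in K$. Choose $\beta$ uniformly from $A(y)$, and let $\psi'$ be obtained from $\psi$ by recoloring $y$ with $\beta$. Given the colors on $K\setminus\{y\}$, the pair $(\psi(y),\beta)$ is a uniformly random ordered pair of distinct colors not forbidden at $y$ by $K\setminus\{y\}$. Hence $\psi'$ is also a uniformly random $C$-coloring of $K$.

Suppose that, with respect to $\psi$, the vertex $u$ is not rich and $C_{yu}(\beta)\notin F(u)$. Then $C_{yu}(\beta)=\psi_u(y')$ for some $y'\in K$, and $y'\ne y$ because $\beta\ne\psi(y)$. Also, recoloring one vertex changes $\sigma(u)$ by at most $1$. So $\psi'$ lies in the set $B_y$ of colorings for which $y$ is shared for $u$ and $\sigma(u)\le d(u)+1$. Summing over $y$ gives
\[
\E\,Q(u)\le\sum_{y\in K}\Pr(\psi\in B_y).
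\]
By Lemma~\ref{basic}(b), no coloring lies in more than $2(d(u)+1)$ of the sets $B_y$. The lemma follows.
\end{proof}

We now choose, for each class $V_j$, a vertex $y_j\in K$ that will hand its color over to $V_j$ and take a new color $\beta_j$. The rules are as follows.

\begin{enumerate}[(R1)]
\item Choose a uniformly random $C$-coloring $\psi$ of $K$.

\item For $j=1,\ldots,r$ in turn, choose $y_j$ uniformly among the vertices of $K$ that are not excluded. Here $y\in K$ is {\em excluded} if $y\in\{y_1,\ldots,y_{j-1}\}$, or if $G$ has an edge $uv$ with $u\in V_i$, $i<j$ and $v\in V_j$ such that $y$ is private for $v$ and $\psi_v(y)=C_{uv}(\psi_u(y_i))$.

\item Given $\psi$ and $y_1,\ldots,y_r$, choose a random $C$-coloring $(\beta_1,\ldots,\beta_r)$ of the clique $\{y_1,\ldots,y_r\}$ in which each $\beta_j$ is uniformly distributed on $A(y_j)$.
\end{enumerate}

Rule (R3) can be carried out by Lemmas~\ref{uniform} and~\ref{basic}(d). The next lemma deals with (R2).

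\begin{lemma}\label{spread}
At step $j$ of (R2), at least $t_j$ vertices are not excluded. Consequently, for $x,y\in K$, $\beta\in A(y)$ and $i\ne j$,
\[
\Pr(y_i=x\mid\psi)\le\frac1{t_i},\qquad
\Pr(y_i=x,\ y_j=y\mid\psi)\le\frac1{t_it_j},
\]
\[
\Pr(y_i=x,\ y_j=y,\ \beta_j=\beta\mid\psi)\le\frac1{t_it_j|A(y)|}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{basic}(c), each of the $e_j$ edges considered at step $j$ excludes at most one vertex. So at most $e_j+j-1=t-t_j$ vertices are excluded. Thus, whatever the earlier choices were, a given vertex is chosen at step $j$ with probability at most $1/t_j$. This gives the first two bounds, and the third follows from (R3).
\end{proof}

Let $\psi^*$ be obtained from $\psi$ by recoloring $y_j$ with $\beta_j$ for every $j\in[r]$. It is a $C$-coloring of $K$: the new colors are compatible with one another by (R3), and with the unchanged colors because $\beta_j\in A(y_j)$. The symbols $F$, $\sigma$, $A$, $q$, $Q$ and the words shared, private and rich continue to refer to $\psi$.

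A vertex $u\in V_i$ that is not rich is {\em regular} if $y_i$ is private for $u$, and {\em displaced} if $y_i$ is shared for $u$. A displaced vertex $u$ has $\sigma(u)\ge1$. For such $u$, let $\kappa(u)$ be the number of its regular neighbors $v$ with $C_{vu}(\psi_v(y_j))\in F(u)$, where $j$ is the index with $v\in V_j$. We give each $u\in V_i$ the nonnegative {\em charge}
\[
\mu(u)=\begin{cases}
0 & \mbox{if $u$ is rich,}\\[2pt]
\bigl|\{j\ne i: C_{y_ju}(\beta_j)=\psi_u(y_i)\}\bigr| & \mbox{if $u$ is regular,}\\[2pt]
(1+\kappa(u))/\sigma(u) & \mbox{if $u$ is displaced.}
\end{cases}
\]

\begin{lemma}\label{extend}
If $\sum_{u\in V(G)}\mu(u)<1$, then $\psi^*$ extends to a $C$-coloring of $G\vee K_t$.
\end{lemma}
\begin{proof}
The edges joining $y_i$ to $V_i$, for all $i\in[r]$, form a forest of stars. By Lemma~\ref{straight}, we may assume that they are straight, so that $\psi_u(y_i)=\psi(y_i)$ for every $u\in V_i$. For each $i$, identify the regular vertices of $V_i$ and color the resulting vertex with $\psi(y_i)$. In other words, each regular $u\in V_i$ receives the color $\psi_u(y_i)$.

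We check that no conflict arises. Let $u\in V_i$ be regular. A vertex of $K$ that kept its color does not forbid $\psi_u(y_i)$, since $y_i$ is private for $u$. Neither does $y_i$, since $\beta_i\ne\psi(y_i)$. Neither does $y_j$ for $j\ne i$, since $\mu(u)$ is an integer smaller than $1$. Next, let $uv$ be an edge between regular vertices $u\in V_i$ and $v\in V_j$ with $i<j$. The vertex $y_j$ is private for $v$ and was not excluded at step $j$, so $\psi_v(y_j)\ne C_{uv}(\psi_u(y_i))$, as required.

For any $u\in V(G)$, the only colors of $F(u)$ that $\psi^*$ can forbid are the ones forbidden by $\beta_1,\ldots,\beta_r$. By Lemma~\ref{basic}(a),
\begin{equation}\label{spare}
\mbox{at least $\sigma(u)$ colors of $F(u)$ are not forbidden by $\psi^*$.}
\end{equation}

List the displaced vertices as $u_1,\ldots,u_h$ with $\sigma(u_1)\le\cdots\le\sigma(u_h)$, and color them in this order. For $p\in[h]$,
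\[
1>\sum_{l\le p}\mu(u_l)\ge\frac{p+\kappa(u_p)}{\sigma(u_p)}.
\]
The regular vertices forbid at most $\kappa(u_p)$ colors of $F(u_p)$, and $u_1,\ldots,u_{p-1}$ forbid at most $p-1$. Since $\sigma(u_p)>p+\kappa(u_p)$, it follows from (\ref{spare}) that a color remains for $u_p$.

Finally, a rich vertex $u$ has more than $d(u)$ colors not forbidden by $\psi^*$, again by (\ref{spare}). So the rich vertices can be colored greedily.
\end{proof}

\begin{lemma}\label{check}
Every vertex $u$ of $G$ satisfies $\E\,\mu(u)\le\varepsilon(u)$.
\end{lemma}
\begin{proof}
Let $u\in V_i$. Write $\mu(u)=\mu_1+\mu_2$, where $\mu_1$ equals $\mu(u)$ if $u$ is displaced and $0$ otherwise, and $\mu_2$ equals $\mu(u)$ if $u$ is regular and $0$ otherwise.

We first consider $\mu_1$. Fix $\psi$ and put $\sigma=\sigma(u)$. If $\sigma=0$ or $\sigma>d(u)$, then $\mu_1=0$, so let $1\le\sigma\le d(u)$. By Lemmas~\ref{basic}(b) and~\ref{spread}, $u$ is displaced with probability at most $2\sigma/t_i$. Let $v\in V_j$ be a neighbor of $u$, so $j\ne i$. If $u$ is displaced and $v$ is counted by $\kappa(u)$, then $y_i$ is shared for $u$, while $y_j$ is private for $v$ and has $\psi_v(y_j)\in C_{uv}(F(u))$. By Lemma~\ref{basic}(a)--(c), this leaves at most $2\sigma(r+\sigma)$ possibilities for the pair $(y_i,y_j)$. Lemma~\ref{spread} now gives
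\[
\E(\mu_1\mid\psi)\le\frac1\sigma\Bigl(\frac{2\sigma}{t_i}+\sum_{j\ne i}d_j(u)\frac{2\sigma(r+\sigma)}{t_it_j}\Bigr)
\le\frac2{t_i}\Bigl(1+\sum_{j\ne i}\frac{d_j(u)(r+d(u))}{t_j}\Bigr).
\]
The last expression does not depend on $\psi$, so it also bounds $\E\,\mu_1$.

We turn to $\mu_2$. Fix $\psi$ for which $u$ is not rich, and fix $j\ne i$. For $y\in K$ and $\beta\in A(y)$, at most one vertex $x\in K$ is private for $u$ and has $\psi_u(x)=C_{yu}(\beta)$. There is no such $x$ when $C_{yu}(\beta)\in F(u)$. By Lemma~\ref{spread}, the probability that $u$ is regular and $C_{y_ju}(\beta_j)=\psi_u(y_i)$ is therefore at most
\[
\sum_{y\in K}\frac{q(u,y)\,|A(y)|}{t_it_j|A(y)|}=\frac{Q(u)}{t_it_j}.
\]
If $u$ is rich, then $\mu_2=Q(u)=0$. Summing over $j$ and applying Lemma~\ref{switch}, we get
\[
\E\,\mu_2\le\sum_{j\ne i}\frac{2(d(u)+1)}{t_it_j}.
\]
The bounds on $\E\,\mu_1$ and $\E\,\mu_2$ add up to $\varepsilon(u)$.
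\end{proof}

\n{\bf Proof of Theorem~\ref{main4}}.
By Lemma~\ref{check}, the expected total charge is at most $\varepsilon<1$. So some outcome of (R1)--(R3) has total charge less than $1$, and for this outcome Lemma~\ref{extend} yields a $C$-coloring of $G\vee K_t$. As $C$ was an arbitrary $(t+r)$-correspondence assignment, $\chi_{DP}(G\vee K_t)\le t+r$.
\bx

\end{document}
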